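\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\begin{document}

\begin{center}
{\Large\bf Closed-Form Prediction of the Dark Fermion Mass\\[2mm]
from the Multicritical-Point Principle\\[2mm] with a Stable Vacuum}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the conditions of the multicritical-point principle (MPP) analytically
for the Standard Model (SM) with a singlet dark fermion and a singlet real scalar
whose expectation value generates the Higgs mass term. At weak dark couplings the
fermion mass is fixed by SM quantities alone, and the vacuum is stable up to the
Planck scale. For all perturbative couplings, the MPP gives an upper bound on
this mass and a lower bound on the direct detection cross section. Together with
the LZ limit, these give $0.49$--$0.71$ TeV in the minimal model, which requires
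a top quark mass near $170.8$ GeV. With one heavy scalar threshold, a top quark
mass of $172.57$ GeV is allowed and the range is $0.48$--$1.2$ TeV.
\end{abstract}

\section{Introduction}

The Higgs boson mass is now known to one part in a thousand, while the mass of
the dark matter (DM) is almost unconstrained. A principle that connects the two
would be a useful guide for DM searches.

The multicritical-point principle (MPP) is a candidate. Froggatt and Nielsen
required the SM to have a second vacuum at the Planck scale, degenerate with
ours, and obtained the top and Higgs masses with good accuracy \cite{FN}. The MPP
has since been applied to scalar DM \cite{HIKT,Kawana,HKOY}, to electroweak
multiplets \cite{HK}, and to degenerate tree-level vacua \cite{KKR,CIN}.

The closest work to ours is by Matsuoka \cite{Mat}, who applied the MPP to the SM
with a singlet real scalar and a singlet Dirac fermion $\chi$, and reported
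$M_\chi\simeq901$--$972$ GeV. We know of no later determination in this model.
That analysis leaves three problems. Six parameters are chosen numerically to
satisfy four conditions approximately, so the mass is not shown to be determined.
The Higgs quartic coupling becomes negative below the Planck scale. Finally, as
we show below, the reported low-energy point is not a stationary point of the
potential.

In this paper, we add a mass term for the singlet, which is needed for the
electroweak vacuum to exist, and solve the MPP conditions exactly within the
one-loop renormalization group equations (RGEs). One coupling remains free, but
it drops out of the fermion mass when it is small:
\begin{equation}\label{intro}
M_\chi\simeq 97\ \mathrm{GeV}\times
\left(1+\frac{b}{8\lambda^2}\right)^{1/4}_{\mu=M_{\rm pl}} .
\end{equation}
Here $\lambda$ is the Higgs quartic coupling and $b/16\pi^2$ is its SM beta
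function at $\lambda=0$. We prove that solutions of this kind exist with a stable
vacuum. We also derive bounds on $M_\chi$ and on the scattering cross section
that do not assume weak coupling. All numbers are obtained by inserting published
SM parameters into closed formulae.

Section 2 recalls the MPP. In Section 3, we introduce the model and solve the MPP
conditions. Section 4 evaluates the masses and compares them with direct
detection, and Section 5 contains the summary and discussion. The RGEs are
collected in Appendix A and the cross sections in Appendix B.

\section{Short review of the MPP}

At large field values the SM potential is $V\simeq\lambda(\mu)h^4/4$, with $\mu$
of the order of the field-dependent masses. On this scale the energy of the
electroweak vacuum is negligible. As in \cite{Mat}, we place the second vacuum at
$\mu=\Lambda\equiv M_{\rm pl}=1.22\times10^{19}$ GeV and neglect gravity. We
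define
\begin{equation}
\tau=\frac{1}{16\pi^2}\ln\frac{\mu}{M_t},\qquad \tau_\Lambda=0.246 .
\end{equation}
A prime denotes $d/d\tau$, and the subscripts $0$ and $\Lambda$ denote values at
$\mu=M_t$ and $\mu=\Lambda$. A degenerate minimum at $\Lambda$ requires
\begin{equation}
\lambda_\Lambda=\lambda'_\Lambda=0,\qquad \lambda''_\Lambda\ge0 .
\end{equation}
The inequality says that the second vacuum is not a maximum. Its analogue will
give the upper bound on $M_\chi$.

With several scalar fields, we require the running quartic potential to be
non-negative in every direction, at all scales below $\Lambda$ and in a
neighborhood of $\Lambda$, and to vanish along some direction at $\Lambda$. We
work with the RG-improved tree-level potential and one-loop RGEs. ``Exact'' and
``stable'' refer to this approximation and to this range of scales.

\section{The Model}

\subsection{The electroweak vacuum}

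We consider
\begin{equation}\label{L}
\mathcal L=\mathcal L_{\rm SM}+\frac12(\partial_\mu S)^2+\frac12m_S^2S^2
-\frac{\lambda_{\rm DM}}{4!}S^4+i\bar\chi\gamma^\mu\partial_\mu\chi
-\frac{y_\chi}{\sqrt2}S\bar\chi\chi+\frac\kappa2H^\dagger H\,S^2 ,
\end{equation}
where the Higgs mass parameter in $\mathcal L_{\rm SM}$ is zero at $\mu=M_t$. For
$m_S=0$ this is the Lagrangian of \cite{Mat}. It is convenient to use
\begin{equation}
\lambda_s=\frac{\lambda_{\rm DM}}6,\quad k=\frac\kappa2,\quad
Y=\frac{y_\chi^2}2,\qquad
D=\lambda_s-\frac{k^2}\lambda,\quad Z=\frac Yk,\quad \rho=\frac{\lambda_s}{Y^2}.
\end{equation}
For $H^\dagger H=h^2/2$ and $S=s$, the potential is
\begin{equation}\label{V}
V=\frac\lambda4\left(h^2-\frac k\lambda s^2\right)^2+\frac D4s^4-\frac12m_S^2s^2 .
\end{equation}
Electroweak symmetry breaking requires $k>0$. For $\lambda_0,D_0,m_S^2>0$ the
global minimum is at $(h,s)=(v,w)$, where
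\begin{equation}\label{vev}
w^2=\frac{m_S^2}{D_0},\qquad \lambda_0v^2=k_0w^2\equiv m_H^2 .
\end{equation}
Thus $m_H^2$ plays the role of the SM Higgs mass parameter, and it is known when
the scalar mixing is small. The fermion mass is
\begin{equation}\label{MZ}
M_\chi^2=Y_0w^2=m_H^2Z_0 .
\end{equation}
To predict $M_\chi$, it is therefore enough to determine the ratio $Z$.

\subsection{The MPP conditions}

The RGEs in Appendix A depend on the SM gauge and top Yukawa couplings through
\begin{equation}\label{bg}
b=\frac38\left(3g_2^4+2g_2^2g_Y^2+g_Y^4\right)-6y_t^4,\qquad
\gamma=3y_t^2-\frac94g_2^2-\frac34g_Y^2 .
\end{equation}
Since $k'\propto k$, the coupling $k$ is positive at all scales. The second
vacuum then cannot lie on the $h$ or $s$ axis, because the term $-kh^2s^2/2$
would make the potential negative next to it. It must lie in the valley
$h^2=ks^2/\lambda$, where $V=Ds^4/4$ at large fields. The MPP conditions are
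\begin{equation}\label{MPP}
\lambda>0,\quad D\ge0\quad(0\le\tau\le\tau_\Lambda),\qquad
D_\Lambda=D'_\Lambda=0,\qquad D''_\Lambda\ge0 .
\end{equation}

We insert the RGEs into $D'=\lambda_s'-2kk'/\lambda+k^2\lambda'/\lambda^2$. The
terms containing $\gamma$ cancel, and we find
\begin{equation}\label{Dp}
D'=aD+8k^2\left(\Phi-Z^2\right),\qquad
\Phi\equiv\left(1+\frac k\lambda\right)^2+\frac{b}{8\lambda^2},
\end{equation}
where $a=18D+24k^2/\lambda+8Y$. A corresponding equation without the fermion is
Eq.~(15) of \cite{EM}. The two equalities in (\ref{MPP}) are now solved by
\begin{equation}\label{sol}
\lambda_s=\frac{k^2}{\lambda},\qquad Z^2=\Phi\qquad(\mu=\Lambda).
\end{equation}
The second relation says that the supertrace of $M^4$ vanishes in the second
vacuum. Such a condition is familiar from the cancellation of the vacuum energy
in scale-invariant theories \cite{FKV}.

Next, we run $Z$ down to the electroweak scale. From
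\begin{equation}\label{Zp}
Z'/Z=6(Y-\lambda_s)+8k-12\lambda-2\gamma
\end{equation}
we have $Z(\tau)=Z_0\,e^{I(\tau)}/K(\tau)$, where
\begin{equation}
K(\tau)=\exp\int_0^\tau(12\lambda+2\gamma)\,d\tilde\tau,\qquad
I(\tau)=\int_0^\tau\left[6(Y-\lambda_s)+8k\right]d\tilde\tau .
\end{equation}
$K$ is the factor by which the Higgs mass squared runs in the SM. Combining this
with (\ref{MZ}) and (\ref{sol}) gives the exact relation
\begin{equation}\label{exact}
M_\chi^4=m_H^4\,\Psi(\tau_\Lambda),\qquad \Psi\equiv K^2e^{-2I}\,\Phi .
\end{equation}

The five parameters $\lambda,k,\lambda_s,Y,m_S^2$ are constrained by $v$, the
Higgs mass $M_h$ and the two relations (\ref{sol}). We take $k_\Lambda$ as the
remaining parameter. As $k_\Lambda\to0$, we have $Y=O(k_\Lambda)$,
$\lambda_s=O(k_\Lambda^2)$ and $I=O(k_\Lambda)$, and $\lambda$ runs as in the SM.
Although $y_\chi\to0$ and $w\to\infty$, the mass has a finite limit:
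\begin{equation}\label{weak}
\boxed{\;M_\chi=m_H\sqrt{K_\Lambda}
\left(1+\frac{b_\Lambda}{8\lambda_\Lambda^2}\right)^{1/4}\left[1+O(k_\Lambda)\right].\;}
\end{equation}
The limit contains no parameter of the dark sector.

\subsection{Bounds at finite coupling}\label{sec:bounds}

We now consider any solution of (\ref{MPP}) with $Y_\Lambda\le1$, that is,
$y_\chi(\Lambda)\le\sqrt2$. This gives $Y_0\le1/(1+10\tau_\Lambda)=0.29$ and
includes the value $y_\chi(M_t)=0.5$ of \cite{Mat}. We define
\begin{equation}
\lambda_1\equiv\left.\frac{2b^2}{b'-4\gamma b}\right|_\Lambda
\end{equation}
and use three properties of the SM couplings, which can be read from Table 1:
\begin{equation}\label{SMprop}
b_\Lambda>0,\qquad b'_\Lambda>16\,b_\Lambda,\qquad \gamma_\Lambda<-6\lambda_1 .
\end{equation}

First, we show that
\begin{equation}\label{ineq1}
\lambda_s<Y\qquad(0\le\tau\le\tau_\Lambda).
\end{equation}
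At $\Lambda$, Eq.~(\ref{sol}) and $b_\Lambda>0$ give
$Y>k(1+k/\lambda)>\lambda_s$. Wherever $\lambda_s=Y$, the RGEs give
$(\lambda_s-Y)'=8Y^2+8k^2>0$. Hence, once $\lambda_s$ reaches $Y$, it stays above
$Y$ at all higher scales, which contradicts the inequality at $\Lambda$. This
proves (\ref{ineq1}). It follows that $I\ge0$ and
\begin{equation}\label{ZK}
Z_0\le K_\Lambda Z_\Lambda .
\end{equation}

Second, we show that $\lambda_\Lambda\ge\lambda_1$. All quantities in this
paragraph are evaluated at $\Lambda$. By (\ref{Dp}) and (\ref{sol}), the
condition $D''\ge0$ is equivalent to
\begin{equation}\label{second}
\Phi'\ge2\Phi\,Z'/Z .
\end{equation}
Suppose that $\lambda<\lambda_1$, so that $b/\lambda>b'/2b-2\gamma$. Using
$k^2/\lambda=\lambda_s<Y\le1$ and (\ref{SMprop}), we obtain
\begin{equation}
\left(\ln\frac k\lambda\right)'
=4\lambda_s+4Y-8k-12\lambda-2\gamma-\frac b\lambda<8-\frac{b'}{2b}<0 .
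\end{equation}
The first term of $\Phi$ is therefore decreasing. Since
$\lambda'/\lambda>24\lambda+4\gamma+b/\lambda$, we have
\begin{equation}\label{left}
\Phi'<\frac{b}{8\lambda^2}
\left(\frac{b'}b-48\lambda-8\gamma-\frac{2b}\lambda\right).
\end{equation}
On the other hand, (\ref{Zp}), (\ref{SMprop}) and (\ref{ineq1}) give
$Z'/Z>-12\lambda-2\gamma>0$, and so
\begin{equation}\label{right}
2\Phi\,Z'/Z>\frac{b}{8\lambda^2}\left(-24\lambda-4\gamma\right).
\end{equation}
Inserting (\ref{left}) and (\ref{right}) into (\ref{second}) gives
$b'/b-4\gamma>2b/\lambda$. This means $\lambda>\lambda_1$, a contradiction.

From (\ref{sol}) we also have
\begin{equation}\label{lZ}
\lambda_\Lambda Z_\Lambda\ge\sqrt{b_\Lambda/8},
\end{equation}
so that $k/\lambda=Y/(\lambda Z)\le\sqrt{8/b}$ at $\Lambda$. Using this,
$\lambda_\Lambda\ge\lambda_1$ and $I\ge0$ in (\ref{exact}), we obtain the upper
bound
\begin{equation}\label{upper}
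\boxed{\;M_\chi\le m_H\sqrt{K_\Lambda}
\left[\frac{(b'-4\gamma b)^2}{32\,b^3}
+\Bigl(1+\sqrt{8/b}\,\Bigr)^2\right]^{1/4}_\Lambda .\;}
\end{equation}

Third, we bound $\rho$, which will control direct detection. Its RGE is
\begin{equation}\label{rhop}
\rho'=18\left(\frac{\lambda_s}Y-\frac13\right)^2-10+\frac8{Z^2}\ \ge\ -10 .
\end{equation}
Its boundary value is $\rho_\Lambda=1/(\lambda_\Lambda Z_\Lambda^2)$. By
(\ref{lZ}) and (\ref{ZK}), this is at most $\sqrt{8/b_\Lambda}\,K_\Lambda/Z_0$.
Also, $\lambda Z^2\ge\lambda+b/8\lambda\ge\sqrt{b/2}$ at $\Lambda$. Therefore
\begin{equation}\label{rhomax}
\boxed{\;\rho_0\le10\,\tau_\Lambda
+\min\left\{\frac{c}{M_\chi^2},\ \sqrt{\frac2{b_\Lambda}}\right\},\qquad
c\equiv K_\Lambda m_H^2\sqrt{\frac8{b_\Lambda}} .\;}
\end{equation}
At weak coupling $\lambda_s/Y\to0$. Up to relative corrections of order
$Z^{-2}\sim10^{-3}$, we then have the equality
\begin{equation}\label{rhoweak}
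\rho_0=8\,\tau_\Lambda+c/M_\chi^2 .
\end{equation}

\subsection{Existence of solutions with a stable vacuum}\label{sec:exist}

So far we have derived necessary conditions. We now show that all of (\ref{MPP})
can be satisfied. We impose (\ref{sol}) at $\Lambda$ and integrate (\ref{Dp})
downward:
\begin{equation}\label{Dint}
D(\tau)=\int_\tau^{\tau_\Lambda}d\tilde\tau\;
e^{-\int_\tau^{\tilde\tau}a}\;\frac{8k^2e^{2I}}{K^2}
\left[\Psi(\tau_\Lambda)-\Psi(\tilde\tau)\right].
\end{equation}
It is thus sufficient that
\begin{equation}\label{suff}
\lambda>0,\qquad \Psi(\tau)<\Psi(\tau_\Lambda)\quad(\tau<\tau_\Lambda),\qquad
\Psi'(\tau_\Lambda)>0 .
\end{equation}
As $k_\Lambda\to0$, the functions $\lambda$ and $\Psi$ converge uniformly,
together with their derivatives, provided that the limiting $\lambda$ is
positive. If (\ref{suff}) holds in the limit, it therefore holds for all
sufficiently small $k_\Lambda>0$. In the limit,
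\begin{equation}\label{Psip}
\Psi=K^2\left(1+\frac b{8\lambda^2}\right),\qquad
\Psi'=\frac{K^2}{8\lambda^2}
\left[b'-\frac{2b^2}\lambda-(24\lambda+4\gamma)(b-8\lambda^2)\right].
\end{equation}

We use the following features of the SM running \cite{But}. The function $b$ is
negative below a single zero $\tau_b$, which lies between $10^{17}$ GeV and
$\Lambda$. Above $\tau_b$, $b'$ is positive and decreasing, and
$-1.4<4\gamma<-1$. In particular,
$\tau_\Lambda-\tau_b\le b_\Lambda/b'_\Lambda\le0.025$. At all scales
$12\lambda+2\gamma<4.7$. We claim that (\ref{suff}) holds whenever
\begin{equation}\label{cond}
0<\lambda_\Lambda\le0.005,\qquad
\frac{2b_\Lambda^2}{\lambda_\Lambda}+13\lambda_\Lambda^2<b'_\Lambda .
\end{equation}

Consider first $\tau_b\le\tau\le\tau_\Lambda$. As long as $0<\lambda<0.04$, we
have $24\lambda+4\gamma<0$ and hence $4\gamma\lambda<\lambda'<b$. Moreover,
$\int_{\tau_b}^{\tau_\Lambda}b\,d\tau\le b_\Lambda^2/2b'_\Lambda<\lambda_\Lambda/4$.
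Integrating from $\Lambda$, we find
\begin{equation}
\tfrac34\lambda_\Lambda<\lambda<1.04\,\lambda_\Lambda
\end{equation}
on the whole interval. It follows that
$b\lambda'/\lambda\le b^2/\lambda<\frac23b'_\Lambda\le\frac23b'$, and so
\begin{equation}
\left(b^2/\lambda\right)'=(b/\lambda)\left(2b'-b\lambda'/\lambda\right)\ge0 .
\end{equation}
Thus $b'-2b^2/\lambda$ is smallest at $\Lambda$. The last term in the bracket of
(\ref{Psip}), including its sign, is larger than $-13\lambda_\Lambda^2$. By
(\ref{cond}), $\Psi'>0$ on this interval.

Next, consider $\tau<\tau_b$. A zero of $\lambda$ would have $\lambda'=b<0$, so
$\lambda$ could not be positive just above it. Hence $\lambda>0$. Since $b<0$, we
have $\Psi\le K^2<e^{9.4\tau_\Lambda}<11$, whereas $\Psi(\tau_\Lambda)>50$ for
the values in Table 1. This proves (\ref{suff}).

We conclude that, for each $\lambda_\Lambda$ in (\ref{cond}), there is a family
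of exact MPP solutions with a stable vacuum and with the mass (\ref{weak}). We
choose $m_S^2$ to reproduce $v$, and $M_t$ to reproduce $M_h$. The smallest
$\lambda_\Lambda$ allowed by (\ref{cond}) is within about $3\%$ of $\lambda_1$.
These solutions reach about $95\%$ of the bound (\ref{upper}) or more, so the
bound is nearly optimal.

\subsection{Why the singlet mass is needed}

At the point of \cite{Mat}, $\lambda_{\rm DM}\simeq0.39$, $\kappa\simeq0.008$,
$y_\chi\simeq0.5$ and $s\simeq2650$ GeV. With $m_S=0$ the tree-level slope there
is $\partial V/\partial s\simeq0.065\,s^3$. The one-loop terms are of order
$10^{-3}s^3$ and cannot cancel it.

No other MPP solution with $m_S=0$ and $Y_\Lambda\le1$ has an acceptable vacuum
either. This follows from the argument of Gildener and Weinberg \cite{GW}; see
also \cite{Helm}. A radiative minimum needs $D\simeq0$ and $D'>0$ at low energy.
By (\ref{Dp}), the second condition is
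\begin{equation}
M_r^4+6M_W^4+3M_Z^4-12m_t^4-4M_\chi^4>0 ,
\end{equation}
where $M_r^2=2(\lambda+k)v^2$ is the nonzero tree-level scalar mass squared and
$m_t\simeq161$ GeV is the running top mass. This requires $M_r>290$ GeV. The
$125$ GeV boson must then be the flat direction, which is mostly doublet only if
$w<v$. But in that case (\ref{ineq1}) and $Y_0\le0.29$ give
$M_r^2=2\lambda_sw^2(1+w^2/v^2)<4Y_0v^2<(270\ \mathrm{GeV})^2$, a contradiction.

\subsection{A heavier top quark}\label{sec:P}

At weak coupling $\lambda$ follows the SM trajectory, and $\lambda_\Lambda>0$
requires $M_t\lesssim171$ GeV. A larger $M_t$ can be accommodated by the
threshold mechanism of \cite{EM,Leb}. We add a real scalar $P$ with
\begin{equation}
V_P=\frac\delta4\left(2H^\dagger H+P^2-M^2\right)^2,\qquad
M\simeq10^7\ \mathrm{GeV}.
\end{equation}
Integrating out $P$ leaves the model (\ref{L}). For $h\gg M$ we have $P=0$, and
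$\lambda$ is larger by $\delta$. For $M_t=172.57$ GeV, a shift $\delta\simeq0.01$
brings $\lambda_\Lambda$ into the range (\ref{cond}). We neglect loops of $P$,
whose leading effect is to add $2\delta^2\simeq2\times10^{-4}$ to $b$.

The couplings $k$, $\lambda_s$ and $Y$ are continuous at the threshold.
Equation (\ref{exact}) and the bounds of Section \ref{sec:bounds} involve
$\lambda$ only at $\Lambda$ and through $K$, so they are unchanged. The proof in
Section \ref{sec:exist} applies above the threshold. Just below it, $D>0$ is
equivalent to $\lambda\rho Z^2>1$. This holds for $M_\chi\ge0.5$ TeV, because
$\lambda>0.01$, $\rho>1.3$ and $Z^2>400$ there. Equation (\ref{Dp}) with
$\Psi<\Psi(\tau_\Lambda)$ then keeps $D$ positive at all lower scales.

\section{Calculation of the masses and cross sections}

We take $M_h=125.20$ GeV and $\alpha_s(M_Z)=0.1180$ \cite{Hil}. The three-loop
extrapolation of \cite{But} then gives, at $\mu=\Lambda$,
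\begin{gather}
g_Y=0.4767,\qquad g_2=0.5055,\qquad g_3=0.4873,\nonumber\\
y_t=0.3837+0.0051\,\Delta,\qquad \lambda_{\rm SM}=-0.0152-0.0066\,\Delta,
\label{inputs}
\end{gather}
where $\Delta=M_t/\mathrm{GeV}-173.34$. The $\overline{\rm MS}$ mass parameter of
\cite{But} corresponds to $m_H=92.8$ GeV, and Appendix A gives
$K_\Lambda=1.1\pm0.1$. Hence $m_H\sqrt{K_\Lambda}\simeq97$ GeV, which turns
(\ref{weak}) into (\ref{intro}). The other inputs and the results are listed in
Table 1.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & minimal model & with the scalar $P$\\
\hline
$M_t$ [GeV] & $170.8$ & $172.57$\\
$b_\Lambda$ & $0.0230$ & $0.0115$\\
$b'_\Lambda$ & $0.93$ & $1.02$\\
$\gamma_\Lambda$ & $-0.33$ & $-0.31$\\
$\lambda_1$ & $1.1\times10^{-3}$ & $2.6\times10^{-4}$\\
$c$ [TeV$^2$] & $0.18$ & $0.25$\\
\hline
$M_\chi$ allowed for $Y_\Lambda\le1$ [TeV] & $0.49$--$0.71$ & $0.48$--$1.19$\\
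$M_\chi$ realized at weak coupling [TeV] & $0.52$--$0.67$ & $0.50$--$1.17$\\
lower bound on $\sigma^{\rm SI}$ [cm$^2$] & $2\times10^{-48}$ & $1\times10^{-49}$\\
\hline
\end{tabular}
\caption{SM inputs at $\Lambda$ and the resulting predictions. The upper ends of
the two mass ranges follow from (\ref{upper}) and (\ref{cond}), respectively. The
lower ends follow from the LZ limit with (\ref{rhomax}) and (\ref{rhoweak}).}
\end{table}

We first consider direct detection. Appendix B gives the spin-independent cross
section on a nucleon, for any mixing angle, as
\begin{equation}\label{sigma}
\sigma^{\rm SI}=\frac{f^2m_N^4M_\chi^2}{4\pi\left(\rho_0M_\chi^4-\lambda_0v^4\right)^2}
\ \ge\ \frac{2.2\times10^{-48}\ \mathrm{cm}^2}{\rho_0^2}
\left(\frac{\mathrm{TeV}}{M_\chi}\right)^6 ,
\end{equation}
where $f=0.30$ \cite{Cline} and $m_N=0.939$ GeV. The term $\lambda_0v^4$ is
negligible for the masses in Table 1. At given $M_\chi$, the dark couplings enter
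only through $\rho_0$. Equation (\ref{rhomax}) therefore gives a lower bound on
$\sigma^{\rm SI}$, and at weak coupling (\ref{rhoweak}) gives a definite curve:
\begin{equation}\label{curve}
\sigma^{\rm SI}\simeq
\frac{2.2\times10^{-48}\ \mathrm{cm}^2}{\left(1.97+c/M_\chi^2\right)^2}
\left(\frac{\mathrm{TeV}}{M_\chi}\right)^6 .
\end{equation}
The lower bound for all couplings is obtained by replacing $1.97$ with $2.46$.
The cross section cannot be hidden by making the portal coupling small.

We assume that $\chi$ is all of the DM and that the new scalar is heavier than
about $1$ GeV, so that the interaction is a contact one. For heavy DM, we
approximate the LZ limit \cite{LZ} by
$\sigma^{\rm SI}<3\times10^{-47}\,\mathrm{cm}^2\,(M_\chi/\mathrm{TeV})$. This
requires
\begin{equation}\label{LZc}
\rho_0^2\,(M_\chi/\mathrm{TeV})^7>0.072 .
\end{equation}
The second bound in (\ref{rhomax}) gives $\rho_0<16$, independently of
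$K_\Lambda$. Then $D_0>0$ requires $M_\chi\gtrsim70$ GeV, and LZ excludes all
masses from there up to $0.31$ TeV. For larger masses $k_0=Y_0/Z_0<0.03$, and
(\ref{sol}) gives $\lambda_\Lambda\lesssim0.015$. Thus $\lambda$ is close to the
critical trajectory, and our value of $K_\Lambda$ applies. The first bound in
(\ref{rhomax}) and (\ref{LZc}) then give the lower ends in Table 1. Together with
(\ref{upper}), we obtain
\begin{equation}\label{result}
\begin{aligned}
0.49\ \mathrm{TeV}&\lesssim M_\chi\lesssim0.71\ \mathrm{TeV}
&&(M_t=170.8\ \mathrm{GeV}),\\
0.48\ \mathrm{TeV}&\lesssim M_\chi\lesssim1.2\ \mathrm{TeV}
&&(M_t=172.57\ \mathrm{GeV}).
\end{aligned}
\end{equation}

In the minimal model at weak coupling, (\ref{weak}) reads
$M_\chi\simeq22.5\ \mathrm{GeV}/\sqrt{\lambda_\Lambda}$. The realized mass range
corresponds to $\lambda_\Lambda=(1.1$--$1.9)\times10^{-3}$. By (\ref{inputs}),
this is $M_t\simeq170.8$ GeV, which is the value used in Table 1. Its uncertainty
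from $\alpha_s$ is about $0.4$ GeV.

Next, we consider the new scalar. By (\ref{ineq1}), the singlet entry of the mass
matrix obeys $2\lambda_sw^2<2M_\chi^2$. For small mixing, the MPP thus excludes
the resonance $M_S=2M_\chi$. When $M_S\ll M_h$, the mixing angle is
$\theta\simeq v/w$ and $M_S^2\simeq2D_0w^2$, so
\begin{equation}
M_S\simeq\theta\,\sqrt{2\rho_0}\;M_\chi^2/v .
\end{equation}

Finally, we consider the abundance. The annihilation of $\chi$ is $p$-wave, and
for $Y_0\le0.29$ standard freeze-out leaves too much DM in the range
(\ref{result}). The observed density is obtained instead by freeze-in at a low
reheating temperature \cite{CCL}. For weak coupling and $M_S\lesssim T_R$,
Appendix B gives
\begin{equation}\label{TR}
T_R\simeq\frac{M_\chi}{26+\ln Y_0}.
\end{equation}
For example, the minimal model with $M_\chi=600$ GeV and $\theta=0.005$ has
$\lambda_\Lambda\simeq1.4\times10^{-3}$, $Y_0\simeq1.5\times10^{-4}$,
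$M_S\simeq16$ GeV, $T_R\simeq35$ GeV and
$\sigma^{\rm SI}\simeq8\times10^{-48}\ \mathrm{cm}^2$.

\section{Summary and Discussion}

We have solved the MPP conditions for the SM with a singlet scalar and a dark
fermion. The conditions fix the ratio of the squared dark Yukawa coupling to the
portal coupling at the Planck scale. The same ratio at low energy is
$M_\chi^2/m_H^2$, and this leads to the mass formula (\ref{weak}). We proved that
solutions exist with a vacuum that is stable up to the Planck scale, which settles
the problem left open in \cite{Mat} once the singlet mass term is included. We
also obtained the bounds (\ref{upper}) and (\ref{rhomax}) for all couplings with
$y_\chi(\Lambda)\le\sqrt2$.

In the minimal model the dark fermion mass is $0.49$--$0.71$ TeV. An improvement
of the LZ limit by about a factor of ten would test this whole range. The range
$901$--$972$ GeV of \cite{Mat} lies above it. Such masses are possible with the
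heavy threshold, but at different couplings from those in \cite{Mat}.

The result is a range, because $M_\chi$ is too sensitive to $\lambda_\Lambda$ to
be fixed by present values of $M_t$. The minimal model also needs a top mass
about two standard deviations below the cross section determination
$172.4\pm0.7$ GeV. It conflicts with the direct measurement $172.57\pm0.29$ GeV
if that is identified with the pole mass \cite{Hil}. The threshold removes this
conflict at the cost of one field. In both cases the relic density fixes $T_R$
and is not predicted.

The main theoretical uncertainty is in the upper end of (\ref{result}), which
scales as $b_\Lambda^{-3/4}$. Changing $\Lambda$ by a factor of two changes
$b_\Lambda$ by $0.004$. This moves the upper end by up to $15\%$ in the minimal
model and $40\%$ with the threshold, where the errors of $M_t$ and $\alpha_s$
have a similar effect. The upper bound disappears if $\Lambda$ is lowered to the
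zero of $b$. The lower end moves by only a few percent, because of the seventh
power in (\ref{LZc}).

In the second vacuum at weak coupling, the top quark, the weak bosons and $\chi$
all have masses of $0.2h$--$0.35h$. One renormalization scale therefore resums
the large logarithms, and the finite one-loop terms should be comparable to the
scale uncertainty just quoted. The field values in that vacuum exceed
$M_{\rm pl}$, especially for $s$, so it would be valuable to examine
gravitational corrections. A two-loop treatment would also sharpen the upper end
of the mass range.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\section{One-loop renormalization group equations}

With $b$ and $\gamma$ defined in (\ref{bg}), the RGEs are
\begin{align}
g_Y'&=\tfrac{41}6g_Y^3,\qquad g_2'=-\tfrac{19}6g_2^3,\qquad g_3'=-7g_3^3,\\
y_t'&=y_t\left(\tfrac92y_t^2-\tfrac{17}{12}g_Y^2-\tfrac94g_2^2-8g_3^2\right),\\
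\lambda'&=24\lambda^2+4\gamma\lambda+b+2k^2,\\
k'&=k\left(12\lambda+2\gamma+6\lambda_s-8k+4Y\right),\\
\lambda_s'&=18\lambda_s^2+8Y\lambda_s-8Y^2+8k^2,\\
Y'&=10Y^2 .
\end{align}
They agree with those of \cite{Mat}, except for the last one. The standard result
for a coupling $gS\bar\chi\chi$ is $g'=5g^3$ \cite{PS}. This gives
$y_\chi'=\frac52y_\chi^3$, whereas \cite{Mat} has $\frac32y_\chi^3$. The limit
(\ref{weak}) does not depend on this coefficient.

The derivative of $b$ used in Table 1 is
\begin{equation}
b'=-24y_t^3y_t'-\tfrac{19}4g_2^4\left(3g_2^2+g_Y^2\right)
+\tfrac{41}4g_Y^4\left(g_2^2+g_Y^2\right).
\end{equation}
To evaluate $K_\Lambda$, we note that the RGEs imply
\begin{equation}
2\gamma=\left(\tfrac23\ln y_t^2-\tfrac{16}{21}\ln g_3^2
+\tfrac9{38}\ln g_2^2+\tfrac7{246}\ln g_Y^2\right)' .
\end{equation}
At $\mu=M_t$ we have $g_Y=0.358$, $g_2=0.648$, $g_3=1.167$ and
$y_t=0.923$--$0.933$ for the two top masses \cite{But}. With (\ref{inputs}), this
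gives $\int2\gamma\,d\tau=0.01$--$0.03$. On a near-critical trajectory, $\lambda$
falls from $0.126$ roughly exponentially in $\ln\mu$, with initial slope $-0.019$
\cite{But}. We therefore estimate $\int\lambda\,d\ln\mu=0.9\pm0.5$, or
$\int12\lambda\,d\tau=0.07\pm0.04$. Allowing for higher orders, we adopt
$K_\Lambda=1.1\pm0.1$. This is a $5\%$ uncertainty in (\ref{weak}) and
(\ref{upper}).

\section{Calculation of the cross sections}

The scalar mass matrix at the minimum (\ref{vev}) satisfies
\begin{equation}
\mathcal M^2=2\begin{pmatrix}\lambda v^2&-kvw\\-kvw&\lambda_sw^2\end{pmatrix},
\qquad
\left(\mathcal M^{-2}\right)_{hs}=\frac{k}{2vw\lambda D},
\end{equation}
with all couplings at $\mu=M_t$. The field $s$ couples to $\chi$ with strength
$M_\chi/w$, and $h$ couples to a nucleon with strength $fm_N/v$. Using
$\lambda v^2=kw^2$, the coefficient of $\bar\chi\chi\bar NN$ at zero momentum
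transfer is
\begin{equation}
G=\frac{M_\chi}w\,\frac{fm_N}v\,\frac{k}{2vw\lambda D}
=\frac{fm_NM_\chi}{2Dw^4},\qquad Dw^4=\rho M_\chi^4-\lambda v^4>0 .
\end{equation}
Then $\sigma^{\rm SI}=m_N^2G^2/\pi$ for $M_\chi\gg m_N$, which is (\ref{sigma}).

For a light scalar, the main annihilation channel is $\chi\bar\chi\to SS$, with
\cite{AWZ}
\begin{equation}
\sigma v_{\rm rel}=\frac{3Y^2v_{\rm rel}^2}{128\pi M_\chi^2}.
\end{equation}
The channels into SM particles are suppressed by powers of $1/Z$ or $\theta$. For
$Y\le0.29$, $M_\chi\ge0.48$ TeV and $v_{\rm rel}^2\simeq0.24$, this is below
$10^{-26}\ \mathrm{cm^3/s}$, about an order of magnitude too small for
freeze-out.

For freeze-in, we assume instantaneous reheating, no initial $\chi$ abundance,
and $S$ in equilibrium through its mixing with the Higgs boson. We put
$x=M_\chi/T$ and $\langle v_{\rm rel}^2\rangle=6/x$, and integrate the production
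rate $\langle\sigma v_{\rm rel}\rangle n_{\rm eq}^2$ from $x_R=M_\chi/T_R$. With
$g_*\simeq90$, the ratio of the DM mass density to the entropy density is
\begin{equation}
\frac{M_\chi(n_\chi+n_{\bar\chi})}{s_{\rm ent}}
\simeq1.2\times10^{-6}\,Y^2M_{\rm pl}\,e^{-2x_R}.
\end{equation}
Setting this equal to the observed value $4.4\times10^{-10}$ GeV gives
(\ref{TR}).

\end{document}
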